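\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand\bL{\mathbb{L}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cM{\mathcal{M}}
\newcommand\sL{\mathscr{L}}
\newcommand\frH{\mathfrak{H}}

\begin{document}

\title[Degenerate equations: a short proof]{A short proof of the solvability
of nondivergence form equations with quadratically degenerate coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Dong and Ryu on the solvability, in
weighted mixed-norm Sobolev spaces, of nondivergence form equations in a half
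space with leading coefficients $x_d^2a_{ij}$. The zeroth-order estimate
follows from one differential inequality in time, which is derived directly
for coefficients with partially small mean oscillation. No earlier result on
degenerate equations is used. The proof also shows that the coefficient of the
parameter $\lambda$ needs no regularity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the parabolic equation
\begin{equation}\label{para}
 \sL_pu+\lambda c_0u=f,\qquad
 \sL_pu:=a_0u_t-x_d^2a_{ij}D_{ij}u+x_db_iD_iu+cu,
\end{equation}
in $\Omega_T:=(-\infty,T)\times\bR^d_+$, and its elliptic counterpart
\begin{equation}\label{ell}
 \sL_eu+\lambda c_0u=f,\qquad
 \sL_eu:=-x_d^2a_{ij}D_{ij}u+x_db_iD_iu+cu,
\end{equation}
in $\bR^d_+:=\{x=(x',x_d):x_d>0\}$. No boundary condition is prescribed.
Throughout, $d\ge1$, $T\in(-\infty,\infty]$, $\lambda\ge0$, and the
coefficients are real measurable functions with
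\begin{gather}
 a_{ij}\xi_i\xi_j\ge\nu|\xi|^2,\qquad |a_{ij}|\le\nu^{-1},\label{ellip}\\
 |b_i|,|c|\le K,\qquad K^{-1}\le a_0,c_0\le K.\label{bound}
\end{gather}

Dong and Ryu \cite{DR} proved maximal regularity for \eqref{para} in
$L_q(\omega\,dt;L_p(x_d^{\theta-1}dx))$, where $\omega$ is a Muckenhoupt weight
and the coefficients have partially small mean oscillation. Every
$\theta\in\bR$ is allowed when $\lambda$ is large. If $b_d/a_{dd}$ and
$c/a_{dd}$ are close in mean to constants $n_b$ and $n_c$, then every
$\lambda\ge0$ is allowed for $\alpha p<\theta<\beta p$, where $\alpha<\beta$
are the roots of
\begin{equation}\label{quad}
 z^2+(1+n_b)z-n_c=0.
\end{equation}
They also showed that this range is sharp. Our aim is a simpler proof of their
solvability theorem.

The difficulty is to estimate $u$ itself, since its derivatives are then
controlled by the interior theory of nondegenerate equations. In \cite{DR} this
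takes three stages. First, equations with frozen coefficients are put in
divergence form and solved by the main theorem of the companion paper
\cite{DRdiv}, which rests on Hardy's inequality and a level set argument for
the degenerate operator. The weak solutions must then be shown to be strong and
independent of the exponents and weights. Second, a localized solution is split
into a solution of the frozen equation and a remainder, which is estimated with
a smaller spatial exponent and then interpolated. Third, the local estimates
are patched together.

We replace these stages, and with them the theory of \cite{DRdiv}, by the
single computation in Lemma \ref{lem_zero}. It is based on three observations.
\begin{itemize}
\item Multiplying $u$ by $x_d^{\theta/p}$ reduces the problem to $\theta=0$,
and the condition on $\theta$ becomes $n_c>0$. Since $x_dD_i$ is skew-symmetric
for the measure $dx/x_d$, the zeroth-order term alone makes the $L_p$ energy
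decay.
\item Freezing the coefficients inside the energy inequality produces an error
of the form $\int|a-\bar a|\,|x_d^2D^2u|\,|u|^{p-1}$. This is small because the
\emph{test function} has extra integrability, by the Sobolev embedding. Thus no
frozen equation has to be solved.
\item The resulting differential inequality bounds the norm of $u(t,\cdot)$ at
each time by a maximal function in $t$. This handles all $q$ and $\omega$ at
once.
\end{itemize}
Existence then reduces to one model operator, for which a short duality
argument suffices.

Let us place these arguments in the literature. The weighted spaces and the
localization in Lemma \ref{lem_second} go back to Krylov \cite{Kr}, and that
lemma is a variant of \cite[Lemma 3.1]{DR}. Degenerate equations with
continuous $a_{ij}$ were treated by K.-H. Kim \cite{K07}. The closest precedent
for Lemma \ref{lem_zero} is the $L_p$ energy estimate for frozen coefficients
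in \cite[Section 3]{DRdiv}. The idea of a slowly varying partition of unity is
taken from Kim and Lee \cite{KL} and \cite{DR}; for us an explicit Lipschitz
one is enough. Conjugation by powers of $x_d$ is a standard device, also used
in \cite[Sections 4 and 5]{DR}, and the duality argument follows Kato
\cite{Kato}. In recent related work, I. Kim and Ryu \cite{KR} treat, for large
$\lambda$, elliptic equations that degenerate only in the normal direction.

Apart from classical facts, we need one external result, the weighted estimate
for \emph{nondegenerate} equations stated in Proposition \ref{prop_nondeg}. The
proof in \cite{DR} needs it as well and takes it from \cite{DK}.

Section \ref{sec_main} contains the statements. The parabolic theorems are
proved in Section \ref{sec_para} and the elliptic one in Section
\ref{sec_ell}. Section \ref{sec_nondeg} is a supplement. It verifies that the
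nondegenerate estimate remains true if the variable in which $a_{dd}$ is rough,
$t$ or $x_d$, changes from ball to ball.

\section{Main results}\label{sec_main}

\subsection{Notation and function spaces}\label{sec_spaces}

We write $Du$ and $D^2u$ for the spatial gradient and Hessian,
$a=(a_{ij})$, $b=(b_i)$, and $(g)_U$ for the Lebesgue average of $g$ over $U$.
Let $p,q\in(1,\infty)$ and $\theta\in\bR$. Let $\omega$ be a weight on $\bR$
with
\[
 [\omega]_{A_q}:=\sup_I\,(\omega)_I\,\big(\omega^{-1/(q-1)}\big)_I^{q-1}\le K_0,
\]
where $I$ runs over bounded intervals. As in \cite{DR}, we use the following
spaces with their natural norms:
\begin{align*}
 L_{p,\theta}&:=L_p(\bR^d_+,x_d^{\theta-1}dx),\\
 H^2_{p,\theta}&:=\{u:\ u,\,x_dDu,\,x_d^2D^2u\in L_{p,\theta}\},\\
 \bL_{q,p,\theta,\omega}(T)&:=L_q((-\infty,T),\omega\,dt;L_{p,\theta}),\\
 \frH^2_{q,p,\theta,\omega}(T)&:=\{u:\ u,\,u_t,\,x_dDu,\,x_d^2D^2u
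   \in\bL_{q,p,\theta,\omega}(T)\}.
\end{align*}
We write $(0,T)$ in place of $(T)$ when the time interval is $(0,T)$. The space
$\mathring\frH^2_{q,p,\theta,\omega}(0,T)$ is the closure in
$\frH^2_{q,p,\theta,\omega}(0,T)$ of the functions in
$C_c^\infty([0,T]\times\bR^d_+)$ that vanish at $t=0$.

The function $\varphi(t,x):=(1+t^2)^{-1}x_d^d(1+|x|^2)^{-d}$ satisfies
\begin{equation}\label{phi}
 |\varphi_t|+x_d|D\varphi|+x_d^2|D^2\varphi|\le N(d)\varphi.
\end{equation}
Fix a smooth $\xi:\bR\to[0,1]$ with $\xi=0$ on $(-\infty,1]$ and $\xi=1$ on
$[2,\infty)$, and set $\xi_n:=\xi(n\varphi)\in C_c^\infty(\Omega_\infty)$. On
any compact set $\xi_n=1$ for large $n$, and $\partial_t\xi_n$, $x_dD\xi_n$,
$x_d^2D^2\xi_n$ are uniformly bounded. Multiplying by $\xi_n$ and then
mollifying with a kernel that involves only earlier times shows that
$C_c^\infty((-\infty,T]\times\bR^d_+)$ is dense in
$\frH^2_{q,p,\theta,\omega}(T)$. The same procedure identifies
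$\mathring\frH^2_{q,p,\theta,\omega}(0,T)$ with the set of
$u\in\frH^2_{q,p,\theta,\omega}(T)$ that vanish for $t<0$. Likewise,
$C_c^\infty(\bR^d_+)$ is dense in $H^2_{p,\theta}$.

We use three classical facts about weights; see \cite[Chapter 7]{G} and
\cite[Theorems 2.2 and 2.5]{DK}. Their constants depend only on the exponents
and $K_0$.
\begin{itemize}
\item[(W1)] The Hardy--Littlewood maximal operator $\cM$ is bounded on
$L_q(\omega)$.
\item[(W2)] $[\omega]_{A_{q/r}}\le N$ for all $r>1$ sufficiently close to $1$.
\item[(W3)] There is $K_1=K_1(p,q,K_0)$ with the following property. If
$\|g\|_{L_p(\omega')}\le N_0\|h\|_{L_p(\omega')}$ whenever
$[\omega']_{A_p}\le K_1$, then
$\|g\|_{L_q(\omega)}\le4N_0\|h\|_{L_q(\omega)}$.
\end{itemize}

\subsection{Parabolic equations}

We call a pair $(\bar a_0,\bar a)$ \emph{simple} if it obeys the bounds
\eqref{ellip}--\eqref{bound}, depends only on $(t,x_d)$, and is of one of two
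types:
\begin{itemize}
\item $\bar a_0$ and $\bar a_{dd}$ are both functions of $t$ alone;
\item $\bar a_0$ and $\bar a_{dd}$ are both functions of $x_d$ alone.
\end{itemize}
When necessary, simple pairs are extended evenly to $x_d<0$. Let
$\rho_0\in(1/2,1)$ and $\gamma_0>0$. A ball $B_\rho(x_0)$ is \emph{admissible}
if $0<\rho\le\rho_0x_{0d}$.

\begin{assumption}[$\rho_0,\gamma_0$]\label{ass1}
Each admissible ball $B$ has a simple pair $(\bar a_0,\bar a)$ such that
$(|a_0-\bar a_0|+|a-\bar a|)_B\le\gamma_0$ at every time $t<T$.
\end{assumption}

For small $\lambda$ the lower-order coefficients enter, through two fixed
numbers $n_b,n_c\in\bR$.

\begin{assumption}[$\rho_0,\gamma_0$]\label{ass2}
Each admissible ball $B$ has a simple pair $(\bar a_0,\bar a)$ and functions
$\bar b_i,\bar c$ of $(t,x_d)$, bounded by $K$, such that
\[
 \bar b_d=n_b\bar a_{dd},\qquad \bar c=n_c\bar a_{dd},
\]
and $(\Theta_B)_B\le\gamma_0$ at every time $t<T$, where
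\[
 \Theta_B:=|a_0-\bar a_0|+|a-\bar a|+|b-\bar b|+|c-\bar c|.
\]
\end{assumption}

\begin{theorem}\label{thm_para}
Let $T\in(-\infty,\infty]$, $p,q\in(1,\infty)$, $\theta\in\bR$, and
$[\omega]_{A_q}\le K_0$.

$(i)$ There are $\rho_0\in(1/2,1)$ and $\gamma_0,\lambda_0,N>0$, depending only
on $d$, $p$, $q$, $\theta$, $\nu$, $K$, and $K_0$, with the following property.
Under Assumption \ref{ass1} $(\rho_0,\gamma_0)$, for all $\lambda\ge\lambda_0$
and $f\in\bL_{q,p,\theta,\omega}(T)$, equation \eqref{para} has exactly one
solution $u\in\frH^2_{q,p,\theta,\omega}(T)$, and
\begin{equation}\label{est}
 \|u_t\|+(1+\lambda)\|u\|+(1+\sqrt\lambda)\|x_dDu\|+\|x_d^2D^2u\|\le N\|f\|
\end{equation}
in the norm of $\bL_{q,p,\theta,\omega}(T)$.

$(ii)$ Suppose that \eqref{quad} has real roots $\alpha<\beta$ and that
$\alpha p<\theta<\beta p$. Then under Assumption \ref{ass2}
$(\rho_0,\gamma_0)$ the conclusion of $(i)$ holds for all $\lambda\ge0$, with
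$\rho_0$, $\gamma_0$, and $N$ depending also on $n_b$ and $n_c$.
\end{theorem}

\begin{remark}
Theorem \ref{thm_para} contains \cite[Theorem 2.4]{DR}. The hypotheses there
require in addition that $c_0$ have small mean oscillation and that the type of
the simple pair be independent of the radius.
\end{remark}

The result for the Cauchy problem, \cite[Theorem 2.7]{DR}, is a consequence.

\begin{theorem}\label{thm_cauchy}
Let $T\in(0,\infty)$, and let the hypotheses on the coefficients in Theorem
\ref{thm_para} $(i)$ hold. For all $\lambda\ge0$ and
$f\in\bL_{q,p,\theta,\omega}(0,T)$, equation \eqref{para} in
$(0,T)\times\bR^d_+$ has exactly one solution
$u\in\mathring\frH^2_{q,p,\theta,\omega}(0,T)$. It satisfies \eqref{est} in
$\bL_{q,p,\theta,\omega}(0,T)$, with $N$ depending also on $T$.
\end{theorem}

\subsection{Elliptic equations}

For \eqref{ell}, we read Assumptions \ref{ass1} and \ref{ass2} with
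$a_0=\bar a_0=1$ and with all coefficients, barred or not, independent of $t$.
The next theorem contains \cite[Theorem 2.10]{DR}.

\begin{theorem}\label{thm_ell}
Assertions $(i)$ and $(ii)$ of Theorem \ref{thm_para} hold for \eqref{ell},
with $f\in L_{p,\theta}$ and $u\in H^2_{p,\theta}$, and with $u_t$, $q$, and
$K_0$ omitted. If $d=1$ and $\lambda=0$, then $(ii)$ holds for every
$\theta\notin\{\alpha p,\beta p\}$.
\end{theorem}

\section{Parabolic equations}\label{sec_para}

Set
\[
 \Lambda:=1+\lambda,\qquad
 G=G[u]:=|u_t|+\Lambda|u|+\sqrt\Lambda\,x_d|Du|+x_d^2|D^2u|,
\]
so that \eqref{est} amounts to $\|G\|\le N\|f\|$.

We first remove the parameter $\theta$. Let $\sigma:=\theta/p$ and
$v:=x_d^\sigma u$. Then $u$ solves \eqref{para} if and only if $v$ solves the
same equation with $f$, $b_i$, and $c$ replaced by
\begin{equation}\label{conj}
 x_d^\sigma f,\qquad b_i+\sigma(a_{id}+a_{di}),\qquad
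 c-\sigma b_d-\sigma(\sigma+1)a_{dd}.
\end{equation}
The functions $G[v]$ and $x_d^\sigma G[u]$ are comparable, uniformly in
$\lambda\ge0$. Applying \eqref{conj} to the barred coefficients too, we see
that both assumptions are preserved, after enlarging $K$ and multiplying
$\gamma_0$ by a constant. The numbers $n_b$ and $n_c$ become
\[
 n_b+2\sigma\qquad\text{and}\qquad
 n_c-(1+n_b)\sigma-\sigma^2=(\sigma-\alpha)(\beta-\sigma),
\]
and the roots become $\alpha-\sigma$ and $\beta-\sigma$. Hence \emph{we may
assume that $\theta=0$, and in part $(ii)$ that $n_c>0$}. We write
$d\mu:=dx/x_d$, $\bL:=\bL_{q,p,0,\omega}(T)$,
$\frH^2:=\frH^2_{q,p,0,\omega}(T)$, and $\|\cdot\|$ for the norm of $\bL$.

Here is the nondegenerate estimate, on
$\bR^{d+1}_T:=(-\infty,T)\times\bR^d$.

\begin{proposition}\label{prop_nondeg}
Let $p\in(1,\infty)$, $[\omega]_{A_p}\le K_1$, and $R_0>0$. There is
$\gamma_1=\gamma_1(d,p,\nu,K_1)\in(0,1)$ with the following property. Let
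$A=(A_{ij})$ satisfy \eqref{ellip} on $\bR^{d+1}_T$. Suppose that each ball
$B\subset\bR^d$ of radius at most $R_0$ has a simple pair $(1,\bar A)$ with
$(|A-\bar A|)_B\le\gamma_1$ at every time $t<T$. Then for
$v\in C_c^\infty((-\infty,T]\times\bR^d)$,
\[
 \big\||v_t|+|D^2v|\big\|_{p,\omega}
 \le N\big\||v_t-A_{ij}D_{ij}v|+|Dv|+|v|\big\|_{p,\omega},
\]
where $\|\cdot\|_{p,\omega}$ is the norm of
$L_p(\bR^{d+1}_T,\omega(t)\,dx\,dt)$ and $N=N(d,p,\nu,K_1,R_0)$.
\end{proposition}

When all the pairs have the same type, this is the estimate of
\cite[Theorem 6.3]{DK} that is used in \cite{DR}. A proof covering varying
types is given in Section \ref{sec_nondeg}. By localization, it controls the
derivatives of $u$.

\begin{lemma}\label{lem_second}
There are $\gamma_0,N_1>0$, depending only on $d,p,q,\nu,K$, and $K_0$, such
that under Assumption \ref{ass1} $(\rho_0,\gamma_0)$ with any
$\rho_0\in(1/2,1)$,
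\begin{equation}\label{second}
 \|G\|\le N_1(\|f\|+\Lambda\|u\|)
\end{equation}
whenever $\lambda\ge0$, $u\in C_c^\infty((-\infty,T]\times\bR^d_+)$, and
$f=\sL_pu+\lambda c_0u$.
\end{lemma}

\begin{proof}
By (W3), applied to the $L_p(\mu)$ norms as functions of $t$, we may assume
that $q=p$. Take $\psi\in C_c^\infty((1/4,5))$ with $0\le\psi\le1$ and $\psi=1$
on $(1/2,4)$, and let
\[
 A:=\psi(x_d)x_d^2\,a/a_0+(1-\psi(x_d))I.
\]
Its ellipticity constant depends only on $\nu$ and $K$. Consider a ball
$B_\rho(x_0)$ with $\rho\le R_0\le1/16$. Either $A=I$ there, or
$\rho\le x_{0d}/2$. In the latter case, the mean distance on this ball from $A$
to
\[
 \bar A:=\psi(x_{0d})x_{0d}^2\,\bar a/\bar a_0+(1-\psi(x_{0d}))I
\]
is at most $N(\gamma_0+R_0)$, and $(1,\bar A)$ is simple. So Proposition
\ref{prop_nondeg} applies once $\gamma_0$ and $R_0$ are small.

Use it with $v=\zeta(x_d)u$, where $\zeta\in C_c^\infty((1/2,4))$ equals $1$ on
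$[1,2]$. This gives the case $n=0$ of
\[
 \big\|(|u_t|+x_d^2|D^2u|)1_{2^n<x_d<2^{n+1}}\big\|
 \le N\big\|(|f|+\Lambda|u|+x_d|Du|)1_{2^{n-1}<x_d<2^{n+2}}\big\|.
\]
The hypotheses are invariant under dilations in $x$, so the same holds for all
$n\in\bZ$. Summing $p$th powers, we get
\[
 \|u_t\|+\|x_d^2D^2u\|\le N(\|f\|+\Lambda\|u\|+\|x_dDu\|).
\]
The usual interpolation inequality on $\{1<x_d<2\}$, dilated and summed in the
same way, reads
\[
 \|x_dDu\|\le\delta\|x_d^2D^2u\|+N\delta^{-1}\|u\|,\qquad 0<\delta\le1.
\]
Using it first with a small $\delta$ and then with $\delta=\Lambda^{-1/2}$
gives \eqref{second}.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem_zero}
Let $n_c>0$ and $\varepsilon>0$. There are $\rho_0\in(1/2,1)$ and
$\gamma_0,N>0$, depending only on $d,p,q,n_b,n_c,\nu,K,K_0$, and $\varepsilon$,
such that under Assumption \ref{ass2} $(\rho_0,\gamma_0)$,
\begin{equation}\label{zero}
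 \Lambda\|u\|\le N\|f\|+\varepsilon\|G\|
\end{equation}
whenever $\lambda\ge0$, $u\in C_c^\infty((-\infty,T]\times\bR^d_+)$, and
$f=\sL_pu+\lambda c_0u$.
\end{lemma}

\begin{proof}
Let $R\ge1$ be a large number to be chosen, and put $\ell:=R/\sqrt\Lambda\le R$.
Below, $N$ and $\kappa$ denote positive constants independent of $R$,
$\gamma_0$, and $\lambda$, while $N_R$ may depend on $R$. Let $y(t)$, $F(t)$,
and $g(t)$ be the $L_p(\mu)$ norms of $\Lambda u(t,\cdot)$, $f(t,\cdot)$, and
$G(t,\cdot)$.

\smallskip
\emph{Step 1: a partition of unity.}
Let $\chi(s):=(1-|s|)_+$. For $k\in\bZ^d$, set $h_k:=e^{\ell k_d}$ and
\[
 \eta_k(x):=\chi\Big(\frac{\log x_d}{\ell}-k_d\Big)
 \prod_{i<d}\chi\Big(\frac{x_i}{\ell e^\ell h_k}-k_i\Big),
 \qquad U_k:=\{\eta_k>0\}.
\]
Since $\sum_{n\in\bZ}\chi(s-n)=1$ and $x_d<e^\ell h_k$ on $U_k$, we have
\begin{equation}\label{part}
 \sum_k\eta_k=1,\qquad \sum_k1_{U_k}\le2^d,\qquad x_d|D\eta_k|\le d/\ell.
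\end{equation}
The box $U_k$ is a horizontal translate of $h_kU_0$, where
\[
 U_0=(-\ell e^\ell,\ell e^\ell)^{d-1}\times(e^{-\ell},e^\ell).
\]

For a suitable $\rho_0=\rho_0(d,R)$, each $U_k$ lies in an admissible ball
$B^k$ with $|B^k|\le N_R|U_k|$. It is enough to check this for $k=0$. Write
$\mathbf e=(0,\dots,0,1)$. If $\ell\le1/(4d)$, take $B_{2d\ell}(\mathbf e)$.
Otherwise $|U_0|\ge(4d)^{-d}$, and $U_0$ lies in a compact subset of $\bR^d_+$
determined by $d$ and $R$. The balls $B_S(S\mathbf e)$ increase to $\bR^d_+$ as
$S\to\infty$, so this compact set lies in $B_{\rho_0S}(S\mathbf e)$ for some
$S$ and some $\rho_0\in(1/2,1)$.

With $\Theta_k:=\Theta_{B^k}$, it follows that at every time
\begin{equation}\label{osc}
 \Theta_k\le N,\qquad (\Theta_k)_{U_k}\le N_R\gamma_0.
\end{equation}

\smallskip
\emph{Step 2: the energy inequality.}
Fix $k$ and use the barred coefficients of $B^k$. By the equation,
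\begin{equation}\label{frozen}
 \big|\bar a_0u_t-x_d^2\bar a_{ij}D_{ij}u+x_d\bar b_iD_iu
 +(\bar c+\lambda c_0)u\big|\le|f|+\Theta_kG.
\end{equation}
We have not frozen $c_0$, because we only need the bound
$\bar c+\lambda c_0\ge n_c\nu+\lambda/K\ge\kappa\Lambda$. Let $m:=1/\bar a_0$
if $\bar a_0$ and $\bar a_{dd}$ are functions of $t$, and $m:=1/\bar a_{dd}$
otherwise. For either type,
\begin{itemize}
\item $\pi_k:=m\bar a_0$ is independent of $t$, and $\kappa\le m,\pi_k\le N$;
\item $m\bar a_{dd}$ and $m\bar b_d=n_bm\bar a_{dd}$ are independent of $x$;
\item all $m\bar a_{ij}$ and $m\bar b_i$ are independent of $x'$.
\end{itemize}

We test \eqref{frozen} with $pm\eta_k|u|^{p-2}u\,d\mu$ at a fixed time. To
treat the spatial derivatives, let $\Phi(s):=(s^2+\tau^2)^{p/2}$ with $\tau>0$,
and $w:=\Phi(u)$. Since $\Phi$ is convex,
\begin{multline*}
 \int m\eta_k\Phi'(u)\big(-x_d^2\bar a_{ij}D_{ij}u+x_d\bar b_iD_iu\big)\,d\mu\\
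 \ge\int\eta_k\big(-x_dm\bar a_{ij}D_{ij}w+m\bar b_iD_iw\big)\,dx.
\end{multline*}
In each term on the right that contains a derivative in $x'$, we move that
derivative onto $\eta_k$. The two remaining terms have coefficients independent
of $x$, and
\begin{align*}
 -\int\eta_kx_dD_{dd}w\,dx&=\int(x_dD_dw-w)D_d\eta_k\,dx,\\
 \int\eta_kD_dw\,dx&=-\int wD_d\eta_k\,dx.
\end{align*}
Every term now contains $D\eta_k$. By \eqref{part}, their sum is at most
$N\ell^{-1}\int_{U_k}(w+x_d|Dw|)\,d\mu$ in absolute value. Let $\tau\to0$ and
note that $\ell^{-1}(|u|+x_d|Du|)\le G/R$. We obtain
\begin{multline*}
 \frac d{dt}\int\pi_k\eta_k|u|^p\,d\mu+\kappa\Lambda\int\eta_k|u|^p\,d\mu\\
 \le N\int_{U_k}\big(|f|+(R^{-1}+\Theta_k)G\big)|u|^{p-1}\,d\mu.
\end{multline*}
Multiply by $\Lambda^{p-1}$ and sum over $k$; only finitely many terms are
nonzero. With
\[
 E(t):=\sum_k\int\pi_k\eta_k|\Lambda u|^p\,d\mu,\qquad
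 J(t):=\sum_k\int_{U_k}(R^{-1}+\Theta_k)G|\Lambda u|^{p-1}\,d\mu,
\]
we have $\kappa y^p\le E\le Ny^p$ and
\begin{equation}\label{energy}
 \Lambda^{-1}E'+\kappa E\le NFy^{p-1}+NJ.
\end{equation}

\smallskip
\emph{Step 3: the error term.}
We claim that
\begin{equation}\label{two}
 J\le Ngy^{p-1}\quad\text{and}\quad J\le\delta g^p,\qquad\text{where }
 \delta:=\frac{2^d}R+N_R\gamma_0^{\frac{p-1}{p(d+1)}}.
\end{equation}
The first bound is H\"older's inequality. In the second, the terms with
$R^{-1}$ are handled by $\Lambda|u|\le G$. For the others, let
$p^*:=p(d+1)/d$. Up to factors $N_R$, all sides of $U_k$ have length
$\ell h_k$, and $x_d$ equals $h_k$ on $U_k$. The Sobolev embedding
$W^1_p\subset L_{p^*}$ and the identity $\Lambda\ell=R\sqrt\Lambda$ therefore
give
\[
 \big(|\Lambda u|^{p^*}\big)_{U_k}^{1/p^*}
 \le N_R\big((\Lambda|u|+\Lambda\ell x_d|Du|)^p\big)_{U_k}^{1/p}
 \le N_R(G^p)_{U_k}^{1/p}.
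\]
Since $\frac{p-1}{p(d+1)}+\frac1p+\frac{p-1}{p^*}=1$, H\"older's inequality and
\eqref{osc} yield
\[
 \big(\Theta_kG|\Lambda u|^{p-1}\big)_{U_k}
 \le N_R\gamma_0^{\frac{p-1}{p(d+1)}}(G^p)_{U_k}.
\]
We may replace both averages by integrals against $\mu$ at the cost of a factor
$e^{2R}$. Summing over $k$ proves \eqref{two}.

\smallskip
\emph{Step 4: integration in time.}
By (W2), fix $r\in(1,\min\{p,q\})$ with $[\omega]_{A_{q/r}}\le N$, and put
$\vartheta:=(r-1)/(p-1)$. The geometric mean of the two bounds in \eqref{two},
with weights $1-\vartheta$ and $\vartheta$, is
$J\le N\delta^\vartheta g^ry^{p-r}$. Insert this in \eqref{energy} and apply
Young's inequality to $Fy^{r-1}$. After decreasing $\kappa$,
\[
 \Lambda^{-1}E'+\kappa E\le N(F^r+\delta^\vartheta g^r)E^{1-r/p}.
\]
The function $E^{1/p}$ is a time-independent norm of $u(t,\cdot)$. Hence
$Z:=E^{r/p}$ is Lipschitz, it vanishes near $t=-\infty$, and $Z'=0$ where
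$Z=0$. Thus, almost everywhere,
\[
 \Lambda^{-1}Z'+\kappa Z\le N(F^r+\delta^\vartheta g^r).
\]
Extending $F$ and $g$ by zero for $t\ge T$, we conclude that
\[
 y^r(t)\le N\int_{-\infty}^t\Lambda e^{-\kappa\Lambda(t-s)}
 (F^r+\delta^\vartheta g^r)(s)\,ds
 \le N\cM(F^r+\delta^\vartheta g^r)(t).
\]
Now (W1) in $L_{q/r}(\omega)$ gives
$\Lambda\|u\|\le N\|f\|+N\delta^{\vartheta/r}\|G\|$. Choose $R$ large, which
fixes $\rho_0$, and then $\gamma_0$ small, so that
$N\delta^{\vartheta/r}\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_para}]
We begin with $(ii)$. Lemma \ref{lem_second} and Lemma \ref{lem_zero} with
$\varepsilon=1/(2N_1)$ give \eqref{est} for smooth compactly supported $u$. By
density it holds for all $u\in\frH^2$, and uniqueness follows.

For existence, let
\[
 \sL_0:=\partial_t-x_d^2\Delta+n_bx_dD_d+n_c.
\]
We may suppose from the start that $K\ge|n_b|+n_c$. Then every convex
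combination of $\sL_p+\lambda c_0$ and $\sL_0+\lambda$ satisfies Assumption
\ref{ass2} $(\rho_0,\gamma_0)$. We apply the method of continuity along this
segment, and then in $\lambda$. It remains to show that
$\sL_0+\lambda:\frH^2\to\bL$ is onto for one $\lambda\ge0$. Extending $f$ by
zero, we may take $T=\infty$. By \eqref{phi}, we can choose $\lambda$ so large
that $(\sL_0+\lambda)\varphi\ge\varphi$.

The range is closed by \eqref{est}. Let
$h\in\bL^*=L_{q'}(\bR,\omega^{1-q'}dt;L_{p'}(\mu))$ annihilate it, where $p'$
and $q'$ are the conjugate exponents and the pairing is given by $d\mu\,dt$.
Then, in the sense of distributions,
\[
 (\sL_0^*+\lambda)h=0,\qquad
 \sL_0^*=-\partial_t-x_d^2\Delta-(2+n_b)x_dD_d+n_c.
\]
This is a backward parabolic equation with smooth coefficients, locally
nondegenerate in $\Omega_\infty$, so $h$ is smooth by hypoellipticity. Applying
$\sL_0^*$ to $(h^2+\tau^2)^{1/2}$, using convexity, and letting $\tau\to0$, we
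get Kato's inequality $(\sL_0^*+\lambda)|h|\le0$ in the sense of distributions.
In particular,
\[
 \int_{\Omega_\infty}|h|\,(\sL_0+\lambda)(\xi_n\varphi)\,d\mu\,dt\le0.
\]
The integrand is bounded by $N|h|\varphi$. Moreover $\varphi\in\bL$, by (W1)
and the bound $(1+t^2)^{-1}\le N\cM1_{(-1,1)}(t)$. Dominated convergence gives
$\int|h|\varphi\,d\mu\,dt\le0$, so $h=0$. This proves $(ii)$.

To prove $(i)$, consider
\[
 \sL':=a_0\partial_t-x_d^2a_{ij}D_{ij}+a_{dd}.
\]
It satisfies Assumption \ref{ass2} $(\rho_0,2\gamma_0)$ with $n_b=0$, $n_c=1$,
and $K+\nu^{-1}$ in place of $K$. By $(ii)$, for suitable $\rho_0$ and
$\gamma_0$, the operator $\sL'+\lambda c_0:\frH^2\to\bL$ is invertible for all
$\lambda\ge0$, and
\[
 \|(\sL_p-\sL')u\|\le N\Lambda^{-1/2}\|G\|
 \le N\Lambda^{-1/2}\|(\sL'+\lambda c_0)u\|.
\]
Choose $\lambda_0$ so that the last factor $N\Lambda^{-1/2}$ is at most $1/2$
for $\lambda\ge\lambda_0$. A Neumann series then inverts $\sL_p+\lambda c_0$
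and gives \eqref{est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cauchy}]
We use the standard exponential substitution, as in \cite{DR}. Extend $f$ by
zero to $t<0$. For $v:=e^{-\lambda_0t}u$ the equation becomes
\[
 \sL_pv+(\lambda+\lambda_0)\tilde c_0v=e^{-\lambda_0t}f,\qquad
 \tilde c_0:=\frac{\lambda c_0+\lambda_0a_0}{\lambda+\lambda_0}\in[K^{-1},K].
\]
By Theorem \ref{thm_para} $(i)$ it has exactly one solution in
$\frH^2_{q,p,\theta,\omega}(T)$. Uniqueness on $\Omega_0$ shows that this
solution vanishes for $t<0$. The description of
$\mathring\frH^2_{q,p,\theta,\omega}(0,T)$ in Section \ref{sec_spaces} now
gives existence and uniqueness for the Cauchy problem, and \eqref{est} for $v$
gives the estimate for $u$.
\end{proof}

\section{Elliptic equations}\label{sec_ell}

\begin{proof}[Proof of Theorem \ref{thm_ell}]
By \eqref{conj} we again take $\theta=0$. Let $u\in C_c^\infty(\bR^d_+)$ and
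$0\ne\zeta\in C_c^\infty(\bR)$. Apply \eqref{est} to $\zeta(t/n)u(x)$ with
$q=p$, $\omega=1$, and $T=\infty$. Dividing by $n^{1/p}$ and letting
$n\to\infty$ gives the a priori estimates in $(i)$ and $(ii)$. Existence
follows from the argument for Theorem \ref{thm_para} with the variable $t$
deleted, so that $\varphi=x_d^d(1+|x|^2)^{-d}$.

It remains to treat $d=1$ and $\lambda=0$, where the hypothesis now reads
$\alpha\beta\ne0$. The substitution $s=\log x$ identifies $L_{p,0}$ with
$L_p(\bR)$ and $H^2_{p,0}$ with $W^2_p(\bR)$. It turns \eqref{ell} into
\[
 -(D_s+\alpha)(D_s+\beta)u+(b/a-n_b)D_su+(c/a-n_c)u=f/a.
\]
Each of $D_s+\alpha$ and $D_s+\beta$ is inverted by convolution with an
integrable one-sided exponential. Their product is therefore an isomorphism
from $W^2_p(\bR)$ onto $L_p(\bR)$.

The function $\Theta:=|b/a-n_b|+|c/a-n_c|$ is bounded, and
$\Theta\le N\Theta_B$ on every admissible ball $B$. A unit interval $I$ in $s$
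corresponds to a subset of an admissible ball of the form $(x,3x)$, so
$\int_I\Theta^p\,ds\le N\gamma_0$. Using $W^1_p(I)\subset L_\infty(I)$ and
summing over $I=(n,n+1)$, we get
\[
 \big\|\Theta(|u|+|D_su|)\big\|_{L_p(\bR)}
 \le N\gamma_0^{1/p}\|u\|_{W^2_p(\bR)}.
\]
For small $\gamma_0$, a Neumann series completes the proof.
\end{proof}

\section{The nondegenerate estimate with varying type}\label{sec_nondeg}

We derive Proposition \ref{prop_nondeg} from the unweighted theory for simple
coefficients, using the real-variable method of Caffarelli and Peral \cite{CP}
in the form given by Shen \cite{Sh}. The method does not distinguish between
the two types.

Let $(1,\bar A)$ be simple and $\bar P:=\partial_t-\bar A_{ij}D_{ij}$. By
\cite[Theorems 2.2 (iii) and 2.3 (iii)]{D}, for every $s\in(1,\infty)$ and
every $T$,
\begin{equation}\label{dong}
 \bar P+1:W^{1,2}_s(\bR^{d+1}_T)\to L_s(\bR^{d+1}_T)
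\end{equation}
has an inverse of norm at most $N(d,s,\nu)$. The inverses for two exponents
agree on common data. This follows from the method of continuity in the
intersection of the two spaces, starting from the heat operator.

A parabolic cube is a set $Q=(t_0-\rho^2,t_0]\times C$, where $t_0\le T$ and
$C\subset\bR^d$ is a cube of side $\rho$. We put
$Q^*:=(t_0-4\rho^2,t_0]\times2C$.

\begin{lemma}\label{lem_split}
Let $1<s<s_1<\infty$, $v\in C_c^\infty((-\infty,T]\times\bR^d)$, and
$V:=|v_t|+|D^2v|$. On each parabolic cube $Q$ we have $V\le V_1+V_2$, where
$V_1,V_2\ge0$,
\[
 (V_1^s)_Q^{1/s}\le N(|\bar Pv|^s)_{Q^*}^{1/s},\qquad
 (V_2^{s_1})_Q^{1/s_1}\le N(V^s)_{Q^*}^{1/s},
\]
and $N=N(d,s,s_1,\nu)$.
\end{lemma}

\begin{proof}
By scaling and translation, let $\rho=1$ and $t_0=0$. The function
\[
 w:=e^t(\bar P+1)^{-1}(e^{-t}1_{Q^*}\bar Pv)
\]
belongs to $W^{1,2}_{s_1}(Q^*)$, and
$\|w\|_{W^{1,2}_s(Q^*)}\le N\|\bar Pv\|_{L_s(Q^*)}$. Let $z$ be $v-w$ minus an
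affine function of $x$, chosen so that $(z)_{Q^*}=0$ and $(Dz)_{Q^*}=0$. Then
$\bar Pz=0$ in $Q^*$, and the parabolic Poincar\'e inequality gives
\[
 \|z\|_{W^{1,2}_s(Q^*)}\le N\big\||z_t|+|D^2z|\big\|_{L_s(Q^*)}
 \le N\|V\|_{L_s(Q^*)}.
\]
Let $Q\subset Q'\subsetneq Q''\subset Q^*$ be parabolic cubes with the same top
center, and let $s\le s'<s''\le s_1$ with $1/s'-1/s''<1/(d+2)$. Applying
\eqref{dong} to $z$ times a cutoff function, and then the parabolic Sobolev
embedding, we get
\[
 \|z\|_{W^{1,2}_{s''}(Q')}\le N\big\||z|+|Dz|\big\|_{L_{s''}(Q'')}
 \le N\|z\|_{W^{1,2}_{s'}(Q'')}.
\]
Finitely many such steps give $\|z\|_{W^{1,2}_{s_1}(Q)}\le N\|V\|_{L_s(Q^*)}$.
Take $V_1:=|w_t|+|D^2w|$ and $V_2:=|z_t|+|D^2z|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_nondeg}]
After a translation, $T\in\{0,\infty\}$. Let $V$ be as above and
$f:=v_t-A_{ij}D_{ij}v$. By a partition of unity in $x$, it suffices to prove
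$\|V\|_{p,\omega}\le N\|f\|_{p,\omega}$ when the spatial support of $v$ lies in
a ball of radius $\gamma_1R_0$.

In this proof $\cM$ is the maximal operator over parabolic cubes, and
$\omega(S):=\int_S\omega(t)\,dx\,dt$. On parabolic cubes $\omega$ has the same
Muckenhoupt constants as on intervals, and (W1) holds for $\cM$
\cite[Theorem 2.2]{DK}. Fix $s>1$ with $s^2<p$ and
$[\omega]_{A_{p/s^2}}\le N$. By the reverse H\"older inequality for $\omega$,
there is $\kappa\in(0,1)$ such that
$\omega(S)\le N(|S|/|Q|)^\kappa\omega(Q)$ for $S\subset Q$. Put
$s_1:=(p+1)/\kappa$.

Given $Q$, let $\bar A$ be the matrix associated with the ball circumscribed
about $2C$ if its radius is at most $R_0$, and let $\bar A:=I$ otherwise. In
both cases $(|A-\bar A|1_{\operatorname{supp}v})_{Q^*}\le N\gamma_1$. By
H\"older's inequality,
\[
 (|\bar Pv|^s)_{Q^*}^{1/s}\le N\inf_QH,\qquad
 H:=(\cM|f|^s)^{1/s}+\gamma_1^{(s-1)/s^2}(\cM V^{s^2})^{1/s^2}.
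\]

For $\tau>0$, consider the maximal dyadic parabolic cubes $Q$ with
$(V^s)_{Q^*}>\tau^s$. They are disjoint, cover $\{V>\tau\}$, and lie in
$\{\cM V^s>\tau^s\}$. Comparison with the parent cube shows that
$(V^s)_{Q^*}\le N\tau^s$. Let $L\ge1$. If such a cube meets
$\{H\le L^{-s_1}\tau\}$, then Lemma \ref{lem_split} and Chebyshev's inequality
give $|Q\cap\{V>2L\tau\}|\le NL^{-s_1}|Q|$. Consequently,
\[
 \omega\{V>2L\tau\}\le NL^{-p-1}\omega\{\cM V^s>\tau^s\}
 +\omega\{H>L^{-s_1}\tau\}.
\]
Integrating against $\tau^{p-1}d\tau$ and using (W1), we find
\[
 \|V\|_{p,\omega}^p\le
 \big(NL^{-1}+N_L\gamma_1^{p(s-1)/s^2}\big)\|V\|_{p,\omega}^p
 +N_L\|f\|_{p,\omega}^p,
\]
where $N$ is independent of $L$, and neither $N$ nor $N_L$ depends on
$\gamma_1$ or $R_0$. Taking $L$ large and then $\gamma_1$ small finishes the
proof.
\end{proof}

\end{document}
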